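\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\BA}{\mathbf{BA}}
\newcommand{\mr}{M_{m,n}}
\newcommand{\va}{{\boldsymbol{\alpha}}}
\newcommand{\vb}{{\boldsymbol{\beta}}}
\newcommand{\vw}{{\boldsymbol{\omega}}}
\newcommand{\bw}{\bar{\boldsymbol{\omega}}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
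\newcommand{\cV}{\mathcal{V}}

\title[Limit sets and joint Dirichlet spectra]{Limit sets and joint Dirichlet spectra\\ in weighted uniform approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J13; 11J06, 11H06, 37A17}

\begin{document}

\begin{abstract}
For a given choice of weights, the Dirichlet constants of an $m\times n$ matrix with respect to all norms are determined by the limit set of a trajectory in the space of lattices. Assuming $m+n\ge 3$, we characterize the limit sets of the matrices which are not badly approximable: they are the closed sets which can be approximated by orbits diverging in both directions. We further show that, for countably many distinct weights, such limit sets can be prescribed independently of one another. In particular, every sequence in $[0,1]$ is the sequence of Dirichlet constants of a single matrix, for any given norms and distinct weights. The proof is based on a higher rank version of the folding of continued fractions.
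\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout the paper $m,n$ are positive integers with $d:=m+n\ge 3$, and $\mr$ stands for the real $m\times n$ matrices. A \textit{weight} is a pair $\vw=(\va,\vb)\in\R_{>0}^m\times\R_{>0}^n$ with $\sum\alpha_i=\sum\beta_j=1$. The weighted form of Dirichlet's theorem says that, if $A\in\mr$ has rows $A_1,\dots,A_m$ and $t>1$, then the system
\[
|A_i\cdot\mathbf q-p_i|\le t^{-\alpha_i}\quad(1\le i\le m),\qquad |q_j|<t^{\beta_j}\quad(1\le j\le n)
\]
has a nonzero integer solution. Uniform approximation asks by how much these inequalities can be tightened for a given $A$ and all large $t$.

Kleinbock and Rao \cite{KR} studied this question for arbitrary weights and an arbitrary norm $\nu$ on $\R^d$. We use the dynamical form of their set-up, see \cite[\S2]{KR}. Let $X_d=\SL_d(\R)/\SL_d(\Z)$ be the space of unimodular lattices, and put
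\[
\Lambda_A:=\begin{bmatrix}I_m&A\\0&I_n\end{bmatrix}\Z^d,\qquad
a^\vw_s:=\diag\big(e^{\alpha_1s},\dots,e^{\alpha_ms},e^{-\beta_1s},\dots,e^{-\beta_ns}\big).
\]
Write $\delta_\nu(\Lambda)$ for the least value of $\nu$ on $\Lambda\smallsetminus\{\mathbf 0\}$, and $r_\nu:=\max_{X_d}\delta_\nu$ for the critical radius. The \textit{Dirichlet constant} of $A$ is
\[
c_{\nu,\vw}(A):=r_\nu^{-1}\limsup_{s\to\infty}\delta_\nu(a_s^\vw\Lambda_A)\in[0,1].
\]
Call $A$ \textit{Dirichlet-improvable} if this number is less than $1$, and \textit{$\vw$-singular} if it is $0$. By Dani's correspondence \cite{Da}, \cite[Theorem 2.5]{Kl}, the trajectory $\{a_s^\vw\Lambda_A:s\ge0\}$ is bounded exactly when $A$ lies in the set $\BA_\vw$ of $\vw$-badly approximable matrices.

All the constants attached to one weight can be read off from the \textit{limit set}
\[
\Omega_\vw(A):=\big\{\Lambda\in X_d: a^\vw_{s_k}\Lambda_A\to\Lambda\text{ for some }s_k\to\infty\big\}.
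\]
Indeed, $\delta_\nu$ vanishes at infinity by Mahler's criterion, and so
\begin{equation}\label{cmax}
c_{\nu,\vw}(A)=r_\nu^{-1}\max_{\Omega_\vw(A)}\delta_\nu ,
\end{equation}
where a maximum over the empty set is $0$. The description of singular matrices in \cite{KR}, as those which are improvable in every norm, corresponds to the case $\Omega_\vw(A)=\varnothing$. At the other extreme, $\Omega_\vw(A)=X_d$ for almost every $A$, see \cite{KW}.

The range of a single constant is by now understood. After work of Akhunzhanov and Shatskov \cite{AS}, Schleischitz \cite{Sc}, and Hussain, Schleischitz and Ward \cite{HSW}, it was shown by Agin and Weiss \cite[Corollary 3]{AW} that $c_{\nu,\vw}$ takes every value in $[0,1]$, for any one norm and any one weight. They combine a construction of Khintchine \cite{Kh} with an intermediate value argument, which tunes one real quantity. For several weights, there exist totally irrational matrices which are singular for all of them; see Weiss \cite{We}, Datta and Tamam \cite{DT}, and Kleinbock, Moshchevitin, Warren and Weiss \cite{KMWW}. Two questions underlie these results:
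\begin{itemize}
\item[1.] Which subsets of $X_d$ are of the form $\Omega_\vw(A)$?
\item[2.] What relations hold between the sets $\Omega_\vw(A)$ for different $\vw$?
\end{itemize}
We answer the first question for all unbounded trajectories, and the second for unbounded trajectories and countable families of weights. By the \textit{$\vw$-orbit} of $\Lambda$ we mean $\{a_s^\vw\Lambda:s\in\R\}$. We call it \textit{divergent} if $a_s^\vw\Lambda$ leaves every compact set both as $s\to\infty$ and as $s\to-\infty$.

\begin{defn}\label{adm}
A closed set $\Omega\subset X_d$ is $\vw$-admissible if, for every open set $V$ meeting $\Omega$ and every compact set $K$ disjoint from $\Omega$, there is a divergent $\vw$-orbit which meets $V$ and misses $K$.
\end{defn}

For example, $\varnothing$ and $X_d$ are admissible, and so is the closure of any union of divergent orbits.

\begin{thm}\label{classification}
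Let $\vw$ be a weight and let $\Omega\subset X_d$ be closed. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Omega=\Omega_\vw(A)$ for some $A\in\mr\smallsetminus\BA_\vw$;
\item[(b)] $\Omega$ is the limit set of an unbounded trajectory $\{a_s^\vw\Lambda:s\ge0\}$ for some $\Lambda\in X_d$;
\item[(c)] $\Omega$ is $\vw$-admissible.
\end{enumerate}
\end{thm}

Note that for unequal weights the lattices $\Lambda_A$ fill only a proper submanifold of an unstable leaf, so even the passage from (b) to (a) is not formal. The implication (c)$\Rightarrow$(a) is the simplest case of our main result, according to which countably many weights impose no restrictions on each other.

\begin{thm}\label{main}
Let $\vw_1,\vw_2,\dots$ be a finite or infinite sequence of distinct weights, and for each $k$ let $\Omega_k$ be an $\vw_k$-admissible set. Then every nonempty open subset of $\mr$ contains a matrix $A$ such that
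\[
\Omega_{\vw_k}(A)=\Omega_k\quad\text{for all }k.
\]
Moreover, one can arrange that
\begin{enumerate}
\item[(i)] $A$ is not badly approximable for any weight;
\item[(ii)] $A$ is $\vw$-singular for all $\vw$ outside a set of Hausdorff dimension zero;
\item[(iii)] $A$ avoids a given countable union of proper real algebraic subsets of $\mr$.
\end{enumerate}
\end{thm}

By (iii), there are uncountably many such matrices with algebraically independent entries. As an illustration, some vector in $\R^2$ is not Dirichlet-improvable for any rational weight and any norm, and yet is singular for every irrational algebraic weight and for almost every real weight.

In terms of Dirichlet constants we obtain the following. The case of one weight is the theorem of Agin and Weiss quoted above.

\begin{cor}\label{constants}
Let $\vw_1,\vw_2,\dots$ be distinct weights, $\nu_1,\nu_2,\dots$ norms on $\R^d$, and $c_1,c_2,\ldots\in[0,1]$. Then the set of $A\in\mr$ with $c_{\nu_k,\vw_k}(A)=c_k$ for all $k$ is uncountable and dense.
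\end{cor}

Constants belonging to the same weight are not independent, since any two norms are comparable. Their joint range can be described in terms of \textit{rational lattices}, that is, lattices $g\Z^d$ with $g\in\SL_d(\Q)$.

\begin{cor}\label{joint}
For a weight $\vw$ and norms $\nu_1,\dots,\nu_r$, the joint spectrum
\[
\Sigma:=\big\{\big(c_{\nu_1,\vw}(A),\dots,c_{\nu_r,\vw}(A)\big):A\notin\BA_\vw\big\}
\]
is compact, connected and closed under coordinatewise maxima. It is the closure of the set $\Sigma_0$ of vectors $(r_{\nu_k}^{-1}\max_\Omega\delta_{\nu_k})_{k\le r}$, where $\Omega$ runs over the finite unions of $\vw$-orbits of rational lattices.
\end{cor}

Our method uses excursions into the cusp in an essential way, and it does not describe the limit sets of bounded trajectories. Nor does it give the Hausdorff dimension of the sets of matrices above.

As in \cite{Kh,We,AW}, the matrix $A$ is a limit of rational matrices. The new step is to make the trajectory of one weight follow a prescribed divergent orbit while the other trajectories stay in the cusp. For this we use the $2\times2$ identity behind the folding lemma for continued fractions \cite{MF,PS}. In the space of lattices, it reflects an orbit of the full diagonal group in a distant wall.

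In \S\ref{rational} we show that admissibility is necessary. In \S\ref{folding} we use folding to place a prescribed lattice somewhere on the diagonal orbit of $\Lambda_A$, and in \S\ref{transport} we move it to the ray of a prescribed weight. Theorem \ref{main} and the corollaries are proved in \S\ref{induction}.

\section{Admissibility via rational lattices}\label{rational}

We write $\|\cdot\|$ for the supremum norm and $\delta$ for the corresponding function $\delta_\nu$. Let
\[
\fa:=\Big\{t\in\R^d:\sum t_k=0\Big\},\qquad e^t:=\diag(e^{t_1},\dots,e^{t_d}).
\]
To a weight $\vw$ we attach the vector $\bw:=(\va,-\vb)\in\fa$, so that $a_s^\vw=e^{s\bw}$. For $\varepsilon>0$ define the \textit{thick set} of a lattice by
\[
\cT_\varepsilon(\Lambda):=\{t\in\fa:\delta(e^t\Lambda)\ge\varepsilon\}.
\]
A rational lattice contains a nonzero multiple of each standard basis vector $\ve_k$. Hence its thick sets are bounded, and all its $\vw$-orbits are divergent.

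In this section $\vw$ is fixed and $a_s=a_s^\vw$. The next lemma approximates an orbit segment with both ends high in the cusp by the orbit of a rational lattice.

\begin{lem}\label{closing}
Let $K\subset X_d$ be compact and let $K'$ be a neighborhood of $K$. Suppose that $\Lambda_k\to\Lambda$, and that $s_k^-<0<s_k^+$ satisfy
\[
\delta(a_{s_k^\pm}\Lambda_k)\to0,\qquad a_s\Lambda_k\notin K'\ \text{ for }s_k^-\le s\le s_k^+.
\]
Then every neighborhood of $\Lambda$ contains a rational lattice whose $\vw$-orbit misses $K$.
\end{lem}

\begin{proof}
Choose $\varepsilon>0$ such that $\delta>2\varepsilon$ on $K$ and at all the $\Lambda_k$. Take $k$ large, and let $\vv^\pm\in\Lambda_k$ be nonzero vectors with $\|a_{s_k^\pm}\vv^\pm\|\le\eta_k$, where $\eta_k\to0$. There is $\tau^+\in(0,s_k^+)$ with $\|a_{\tau^+}\vv^+\|=\varepsilon$. Write $a_{\tau^+}\vv^+=(\vx,\vy)\in\R^m\times\R^n$. The first $m$ coordinates are expanded by the flow, so $\|\vx\|\le\eta_k$ and $\|\vy\|=\varepsilon$. Hence $B\vy=-\vx$ for some $B\in\mr$ with entries at most $\eta_k/\varepsilon$ in absolute value. Put
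\[
N^+:=a_{-\tau^+}\begin{bmatrix}0&B\\0&0\end{bmatrix}a_{\tau^+}.
\]
For $s\le\tau^+$ the entries of $a_sN^+a_{-s}$ obey the same bound. Reversing time, we obtain from $\vv^-$ a time $\tau^-\in(s_k^-,0)$ and a matrix $N^-$ supported in the lower left block.

Let $g$ be the positive multiple of $I_d+N^++N^-$ with determinant $1$. Then $g\vv^+\in\{\mathbf 0\}\times\R^n$ and $g\vv^-\in\R^m\times\{\mathbf 0\}$, and $a_sga_{-s}\to I_d$ as $k\to\infty$, uniformly for $s\in[\tau^-,\tau^+]$. Thus for large $k$ the lattice $g\Lambda_k$ is close to $\Lambda$, and
\begin{equation}\label{opencond}
a_sg\Lambda_k\notin K\ \text{ for }\tau^-\le s\le\tau^+,\qquad\|a_{\tau^\pm}g\vv^\pm\|<2\varepsilon .
\end{equation}

Fix such a $k$ and write $g\Lambda_k=g_1\Z^d$ and $g\vv^\pm=g_1\mathbf z^\pm$, where $g_1\in\SL_d(\R)$ and $\mathbf z^\pm\in\Z^d$. The matrices which send $\mathbf z^+$ into $\{\mathbf 0\}\times\R^n$ and $\mathbf z^-$ into $\R^m\times\{\mathbf 0\}$ form a linear space defined over $\Q$. Approximate $g_1$ by a rational element of this space, and divide its first row by its determinant. This gives $g_2\in\SL_d(\Q)$ in the same space, so close to $g_1$ that \eqref{opencond} holds for the lattice $g_2\Z^d$ and its vectors $g_2\mathbf z^\pm$. For $s\ge\tau^+$ we have $\|a_sg_2\mathbf z^+\|<2\varepsilon$, and for $s\le\tau^-$ we have $\|a_sg_2\mathbf z^-\|<2\varepsilon$. So the whole orbit of $g_2\Z^d$ misses $K$.
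\end{proof}

\begin{cor}\label{ratadm}
If $\Omega$ is $\vw$-admissible, then the orbit in Definition \ref{adm} can be taken to be the orbit of a rational lattice in $V$.
\end{cor}

\begin{proof}
Let $K'$ be a compact neighborhood of $K$ disjoint from $\Omega$. Take $\Lambda\in V$ with a divergent orbit missing $K'$, and apply Lemma \ref{closing} with $\Lambda_k=\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}, assuming Theorem \ref{main}]
Dani's correspondence gives (a)$\Rightarrow$(b), and Theorem \ref{main} gives (c)$\Rightarrow$(a). Assume (b), and let $V$ and $K$ be as in Definition \ref{adm}. Choose a compact neighborhood $K'$ of $K$ disjoint from $\Omega$. The trajectory eventually stays outside $K'$. Being unbounded, it admits times $s_k'<s_k<s_k''$ tending to infinity such that $a_{s_k}\Lambda$ converges to a point of $\Omega\cap V$, while $\delta(a_{s_k'}\Lambda)$ and $\delta(a_{s_k''}\Lambda)$ tend to $0$. Lemma \ref{closing}, applied to $\Lambda_k=a_{s_k}\Lambda$, provides the required divergent orbit.
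\end{proof}

\section{Prescribing a lattice via folding}\label{folding}

Put $I:=\{1,\dots,m\}$ and $J:=\{m+1,\dots,d\}$, and index the columns of $A\in\mr$ by $J$. Let $u_{kl}(x):=I_d+xE_{kl}$ be the elementary matrices. For $(i,j)\in I\times J$, applying $u_{ij}(x)$ to $\Lambda_A$ amounts to adding $x$ to the $(i,j)$ entry of $A$.

To miss a compact set for an infinite time is not an open condition. It becomes one in a finer topology, which records the mechanism of Khintchine's construction. Say that a set $\cV$ of rational lattices is \textit{finely open} if, for every $\Lambda\in\cV$ and every rational nilpotent matrix $N$ of rank one, $(I_d+xN)\Lambda\in\cV$ for all sufficiently small $x\in\Q$. These sets form a topology on the rational lattices, for which $\SL_d(\Q)$ acts by homeomorphisms. Similarly, say that a set $\cU$ of rational $m\times n$ matrices is \textit{entrywise open} if each of its elements remains in $\cU$ after a sufficiently small rational change of any one entry.

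\begin{lem}\label{fine}
\begin{enumerate}
\item[(a)] Let $\vw$ be a weight, $V\subset X_d$ open and $K\subset X_d$ compact. The rational lattices in $V$ whose $\vw$-orbits miss $K$ form a finely open set.
\item[(b)] Let $W$ be a compact set of weights, $U\subset\mr$ open, and $\varepsilon,s_0>0$. The rational $A\in U$ such that $\delta(a_s^\vw\Lambda_A)<\varepsilon$ for all $s\ge s_0$ and $\vw\in W$ form an entrywise open set.
\item[(c)] A nonempty entrywise open set is Zariski dense in $\mr$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda$ be rational, let $N$ be as above, and put $\Lambda_x:=(I_d+xN)\Lambda$. We claim that $\delta(a_s^\vw\Lambda_x)\to0$ as $|s|\to\infty$, uniformly in $x\in\R$ and in $\vw$ from a compact set. Fix the sign of $s$. Since $d\ge3$, either two coordinates are contracted or two are expanded. In the first case the corresponding coordinate plane meets the rational hyperplane $\ker N$ in a nonzero vector of $\Lambda$. This vector is contracted and lies in every $\Lambda_x$. In the second case the same argument applies to the dual lattices $(I_d-xN^{\mathsf T})\Lambda^*$, and duality is a homeomorphism of $X_d$. This proves the claim. Thus only a bounded range of $s$ matters in (a) and (b), and there continuity applies.

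For (c), suppose that a polynomial vanishes on such a set $\cU$. It then vanishes on each coordinate line through a point of $\cU$, so its first partial derivatives vanish on $\cU$. By induction all its derivatives do, and it is zero.
\end{proof}

We call the vectors $\ve_k-\ve_l$ with $k\ne l$ \textit{roots}, and those with $(k,l)\in I\times J$ \textit{expanding roots}. Let $\rho=\ve_i-\ve_j$ be an expanding root. Define $w_\rho\in\SL_d(\Z)$ by $w_\rho\ve_i=-\ve_j$ and $w_\rho\ve_j=\ve_i$, the other basis vectors being fixed. For $q>0$ let
\[
R(t):=t+\big(\log q-\langle\rho,t\rangle\big)\rho
\]
be the reflection of $\fa$ in the wall $t_i-t_j=\log q$. The \textit{folding identity} reads
\begin{equation}\label{fold}
e^{R(t)}\,u_{ij}(1/q)=u_{ji}\big(e^{\langle\rho,t\rangle}/q\big)\,w_\rho\,e^t\,u_{ji}(q)\qquad(t\in\fa).
\end{equation}
Indeed, in the coordinates $i,j$ both sides equal
$\begin{bmatrix}qe^{t_j}&e^{t_j}\\0&e^{t_i}/q\end{bmatrix}$,
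and in the others both act as $e^t$. We also need the following fact, checked by conjugation:
\begin{equation}\label{congruence}
\begin{gathered}
\text{if $D$ is a common denominator of the entries of $A$, then}\\
\text{every $\gamma\in\SL_d(\Z)$ with $\gamma\equiv I_d \bmod D^2$ fixes $\Lambda_A$.}
\end{gathered}
\end{equation}

\begin{prop}\label{dense}
Let $\cU$ be entrywise open and $\cV$ finely open, both nonempty. Then $e^t\Lambda_A\in\cV$ for some $A\in\cU$ and $t\in\fa$.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the set of lattices $e^t\Lambda_A$ with $A\in\cU$ and $e^t$ rational, and let $\overline{\mathcal S}$ be its fine closure. Take $e^t\Lambda_A\in\mathcal S$, an expanding root $\rho=\ve_i-\ve_j$ and $x\in\Q$. Define $x'\in\Q$ by $e^tu_{ji}(x')=u_{ji}(x)e^t$. With $D$ as in \eqref{congruence}, let $q\to+\infty$ in $x'+D^2\Z$. Then $u_{ji}(q)\Lambda_A=u_{ji}(x')\Lambda_A$, and \eqref{fold} gives
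\[
e^{R(t)}u_{ij}(1/q)\Lambda_A=u_{ji}\big(e^{\langle\rho,t\rangle}/q\big)\cdot w_\rho u_{ji}(x)\,e^t\Lambda_A .
\]
For large $q$ the left hand side is in $\mathcal S$. The right hand side converges finely to $w_\rho u_{ji}(x)e^t\Lambda_A$. Therefore the homeomorphism $w_\rho u_{ji}(x)$ maps $\mathcal S$, and hence $\overline{\mathcal S}$, into $\overline{\mathcal S}$.

Since $w_\rho$ has order four, the semigroup generated by these matrices contains all $w_\rho^{\pm1}$ and all $u_{ji}(x)$. The transpositions $(i\,j)$ with $(i,j)\in I\times J$ generate the symmetric group. So the semigroup contains every rational elementary matrix and equals $\SL_d(\Q)$. It follows that $\overline{\mathcal S}$ consists of all rational lattices, and $\mathcal S$ meets $\cV$.
\end{proof}

\section{Reaching a ray via general position}\label{transport}

Proposition \ref{dense} gives no control of $t$. The purpose of this section is to carry the lattice $e^t\Lambda_A$ to a distant point of a given ray, without creating thick points on finitely many other rays.

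\begin{prop}\label{move}
Let $F$ be a finite set of weights and let $\vw_0\in F$. There exist $w\in\SL_d(\Z)$ and a finite set $P\subset\fa\smallsetminus\bigcup_{\vw\in F}\R\bw$ with the following property. For every rational $A\in\mr$ and $t_0\in\fa$ there are rational matrices $A_T$, defined for all large $T$, such that
\begin{enumerate}
\item[(a)] $A_T\to A$ and $a_T^{\vw_0}\Lambda_{A_T}\to we^{t_0}\Lambda_A$ as $T\to\infty$;
\item[(b)] for every $\varepsilon>0$ there is $C$, independent of $T$, such that every point of $\cT_\varepsilon(\Lambda_{A_T})$ is within distance $C$ of $\{\mathbf 0,T\bw_0\}\cup TP$.
\end{enumerate}
\end{prop}

The passage from $\Lambda$ to $\Lambda'=u_{ij}(1/q)\Lambda$, with $q>0$ rational, will be called a \textit{fold} with root $\rho=\ve_i-\ve_j$ and \textit{height} $\log q$. The fold is \textit{exact} if $u_{ji}(q)\Lambda=\Lambda$.

\begin{lem}\label{exact}
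For an exact fold, with $R$ as in \eqref{fold}, we have
\begin{gather}
e^{R(t)}\Lambda'=u_{ji}\big(e^{\langle\rho,t\rangle}/q\big)\,w_\rho\,e^t\Lambda\qquad(t\in\fa),\label{copy}\\
\cT_\varepsilon(\Lambda')\subset\cT_{\varepsilon/2}(\Lambda)\cup R\big(\cT_{\varepsilon/2}(\Lambda)\big).\label{thick}
\end{gather}
\end{lem}

\begin{proof}
The first formula is \eqref{fold}. If $x:=e^{\langle\rho,t\rangle}/q\le1$, then both $e^t\Lambda'=u_{ij}(x)e^t\Lambda$ and $e^{R(t)}\Lambda'$ are images of $e^t\Lambda$ under maps of operator norm at most $2$. Every point of $\fa$ is of the form $t$ or $R(t)$ for such a $t$, which gives \eqref{thick}.
\end{proof}

By \eqref{congruence}, exact folds of rapidly increasing heights are always available. The displacement they produce is, however, nearly parallel to the last root. To move in the direction of a weight we need exact folds of comparable heights, and the next two lemmas supply them.

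\begin{lem}\label{circle}
For every weight $\vw$ there are expanding roots $\rho_k=\ve_{i_k}-\ve_{j_k}$, $1\le k\le d$, such that
\begin{enumerate}
\item[(a)] they span $\fa$, and $\bw=\sum\ell_k\rho_k$ with all $\ell_k>0$;
\item[(b)] if one of the indices $i_k,j_k$ occurs in a later root, then the other one does not occur in an earlier root.
\end{enumerate}
\end{lem}

\begin{proof}
Cut an oriented circle of length one by $m$ red points into arcs of lengths $\alpha_1,\dots,\alpha_m$, labelled by $I$. Cut it also by $n$ blue points, distinct from the red ones, into arcs of lengths $\beta_1,\dots,\beta_n$, labelled by $J$. Together the points cut the circle into $d$ pieces. To a piece contained in the arcs $i$ and $j$ attach the root $\ve_i-\ve_j$. The lengths of the pieces serve as the $\ell_k$. Every index occurs, and neighboring pieces share an index, so the roots span $\fa$.

List first the pieces running from a red point to a blue one, then those with endpoints of the same color, and last those running from blue to red. No index occurs twice within the first group or twice within the last group, so (b) holds for these two groups. A piece of the middle group is a whole arc, whose label occurs in no other piece. This gives (b) for the middle group.
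\end{proof}

\begin{lem}\label{tight}
Let $\rho_1,\dots,\rho_d$ be as in Lemma \ref{circle}, let $A$ have common denominator $D$, and let $Q_1,\dots,Q_d$ be positive multiples of $D^2$. Put $z_k:=\sum_{l\le k}(\log Q_l)\rho_l$. Then the successive folds of $\Lambda_A$ with roots $\rho_k$ and heights $\log Q_k+\langle\rho_k,z_{k-1}\rangle$ are all exact.
\end{lem}

\begin{proof}
Call an index $l$ a \textit{source} of a matrix $h$ if $\ve_l^{\mathsf T}h=\ve_l^{\mathsf T}$, and a \textit{sink} if $h\ve_l=\ve_l$. Let $\Lambda^{(k)}$ be the lattice after $k$ folds. We show by induction that
\[
e^{z_k}\Lambda^{(k)}=h_k\gamma_k\Lambda_A,\qquad\gamma_k\in\SL_d(\Z),
\]
where the matrix $h_k$ has the following properties:
\begin{itemize}
\item an index not occurring in $\rho_1,\dots,\rho_k$ is both a source and a sink;
\item $i_l$ is a source and $j_l$ is a sink for every $l>k$.
\end{itemize}
We start with $h_0=\gamma_0=I_d$. For the $k$th step write $(i,j)=(i_k,j_k)$. As $i$ is a source and $j$ a sink of $h_{k-1}$, we have $E_{ji}h_{k-1}=E_{ji}=h_{k-1}E_{ji}$. So $u_{ji}(Q_k)$ commutes with $h_{k-1}$. It also fixes $\gamma_{k-1}\Lambda_A$, by \eqref{congruence}, and hence it fixes $e^{z_{k-1}}\Lambda^{(k-1)}$. Conjugating by $e^{-z_{k-1}}$, we see that the $k$th fold is exact.

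The reflection of this fold sends $z_{k-1}$ to $z_k$. By \eqref{copy} we may take
\[
h_k=u_{ji}(1/Q_k)\,w_{\rho_k}h_{k-1}w_{\rho_k}^{-1},\qquad\gamma_k=w_{\rho_k}\gamma_{k-1}.
\]
Sources and sinks of $h_{k-1}$ other than $i,j$ remain so for $h_k$. Further, $i$ is a source of $h_k$ if $j$ is a source of $h_{k-1}$, and $j$ is a sink of $h_k$ if $i$ is a sink of $h_{k-1}$. In view of Lemma \ref{circle}(b), this completes the induction.
\end{proof}

A sequence of $r$ exact folds creates up to $2^r$ copies of the thick set, of which we want only the first and the last. We must be able to move all the others off the given rays.

Consider a word $(\rho_1,\dots,\rho_r)$ of expanding roots, and treat the heights $L=(L_1,\dots,L_r)\in\R^r$ as variables. Write $\sigma_\rho t:=t-\langle\rho,t\rangle\rho$; this is a transposition of coordinates. The reflections of the folds are $R_k(t)=\sigma_{\rho_k}t+L_k\rho_k$. For $S\subset\{1,\dots,r\}$, let $R_S$ be the composition of the $R_k$ with $k\in S$, applied in increasing order of $k$. Then
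\[
R_S(t)=\sigma_St+p_S(L),
\]
where $\sigma_S$ is a permutation of coordinates and $p_S:\R^r\to\fa$ is linear. The coefficient of $L_k$ in $p_S$ is a root if $k\in S$, and is zero otherwise. For $S=\{1,\dots,r\}$ we write simply $\sigma$ and $p$. We call $S$ \textit{proper} if it is neither empty nor all of $\{1,\dots,r\}$.

\begin{lem}\label{general}
Let $F$ be a finite set of weights, and take a word for which $p$ is surjective. After adding a suitable nonempty prefix to the word, we have
\[
p_S(\ker p)\not\subset\R\bw\quad\text{for all proper $S$ and all }\vw\in F.
\]
\end{lem}

\begin{proof}
Call a pair $(S,\vw)$, with $S$ proper and $\vw\in F$, \textit{bad} if it violates the conclusion. Let $\pi:\fa\to\fa/\R\bw$ be the projection. As $d\ge3$ and no coordinate of $\bw$ is zero, $\pi$ does not annihilate any root. For a bad pair define linear maps $\psi,\psi':\fa\to\fa/\R\bw$ by
\[
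\pi p_S=\psi\sigma^{-1}p,\qquad\psi'=\pi\sigma_S .
\]
The map $\psi'$ annihilates no root. Comparing the coefficients of $L_k$ for some $k\in S$ shows that $\psi\ne0$. Doing so for some $k\notin S$ shows that $\psi$ annihilates a root, whence $\psi\ne\psi'$.

Now put an expanding root $\rho$ in front of the word, with index $0$ and height $L_0$. The map $p$ is replaced by $\tilde p=p+L_0\sigma\rho$, which is again surjective. Its kernel contains $\ker p$ and also contains a vector with $L_0\ne0$. Each old set $S$ gives two sets $S$ and $S\cup\{0\}$, with maps $p_S$ and $p_S+L_0\sigma_S\rho$. There are three cases.
\begin{itemize}
\item If $S$ is proper and $(S,\vw)$ was not bad, then neither new pair is bad, as one sees by taking $L_0=0$.
\item The empty and the full set give the proper sets $\{0\}$ and $\{1,\dots,r\}$. On $\ker\tilde p$ their maps are $L_0\rho$ and $-L_0\sigma\rho$, so they give no bad pairs.
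\item If $(S,\vw)$ was bad, then on $\ker\tilde p$ the projections of the two maps are $-L_0\psi\rho$ and $L_0(\psi'\rho-\psi\rho)$. So $(S,\vw)$ stays bad if and only if $\psi\rho=0$, and $(S\cup\{0\},\vw)$ is bad if and only if $\psi\rho=\psi'\rho$. These conditions exclude each other. Under the second one, the maps attached to the new bad pair are $\psi\sigma_\rho$ and $\psi'\sigma_\rho$.
\end{itemize}
Thus the number of bad pairs never increases, and it suffices to eliminate any given one.

If some expanding root satisfies neither condition, we put it in front and are done. Otherwise both conditions occur, because the expanding roots span $\fa$ and $\psi\ne0,\psi'$. One can pass between any two expanding roots by changing one index at a time. Hence there are expanding roots $\rho,\rho'$ with one common index such that $\psi\rho=\psi'\rho$ and $\psi\rho'=0$. We have $\sigma_\rho\rho'=\rho'-\rho$, so
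\[
\psi\sigma_\rho\rho'=-\psi'\rho\ne0,\qquad\psi'\sigma_\rho\rho'-\psi\sigma_\rho\rho'=\psi'\rho'\ne0 .
\]
Putting $\rho$ in front, and then $\rho'$ in front of it, eliminates the pair.
\end{proof}

\begin{proof}[Proof of Proposition \ref{move}]
Take the word given by Lemma \ref{circle} for $\vw_0$. If $z_k=R_k\cdots R_1(\mathbf 0)$, then $z_k=z_{k-1}+\ell_k\rho_k$ with $\ell_k=L_k-\langle\rho_k,z_{k-1}\rangle$. The $\ell_k$ form a linear system of coordinates on the space of heights, and $p=\sum\ell_k\rho_k$ is surjective. Add a prefix as in Lemma \ref{general}.

We now renumber, so that the prefix is $\rho_1,\dots,\rho_b$, the whole word is $\rho_1,\dots,\rho_r$ with $r=b+d$, and the coordinates just defined are $\ell_{b+1},\dots,\ell_r$. Thus $z_b=\mathbf 0$ and $z_k=R_k\cdots R_{b+1}(\mathbf 0)$ for $k>b$. Let $\mathcal C\subset\R^r$ be the open cone given by
\[
L_1>0,\qquad L_k>10L_{k-1}\quad(1<k\le b),\qquad\ell_k>10L_b\quad(b<k\le r).
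\]
For $L\in\mathcal C$ and all $k$ we have
\begin{equation}\label{gaps}
L_k>0\quad\text{and}\quad L_k>\langle\rho_k,R_{k-1}\cdots R_1(\mathbf 0)\rangle .
\end{equation}
For $k\le b$ this follows from $\|R_k\cdots R_1(\mathbf 0)\|\le L_1+\dots+L_k\le2L_k$. For $k>b$, the first inequality holds because $\langle\rho_k,z_{k-1}\rangle\ge0$. The second holds because $\|R_{k-1}\cdots R_1(\mathbf 0)-z_{k-1}\|\le2L_b$ and $\ell_k>4L_b$.

By Lemma \ref{circle}(a), $p$ is surjective already on the subspace $L_1=\dots=L_b=0$, and there it takes the value $\bw_0$ at a point with all $\ell_k>0$. A small perturbation of that point shows that the affine space $p^{-1}(\bw_0)$ meets $\mathcal C$. By Lemma \ref{general}, for proper $S$ and $\vw\in F$ the condition $p_S(L)\in\R\bw$ defines a proper affine subspace of $p^{-1}(\bw_0)$, or the empty set. So we can pick $L^*\in\mathcal C$ with $p(L^*)=\bw_0$ for which
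\[
P:=\{p_S(L^*):S\text{ proper}\}
\]
misses all the lines $\R\bw$, $\vw\in F$. Put $w:=w_{\rho_r}\cdots w_{\rho_1}$.

Let $A$ and $t_0$ be given, let $D$ be a common denominator for $A$, and choose $L'\in\R^r$ with $p(L')=-\sigma t_0$. We fold $\Lambda_A$ along the word as follows. For $k\le b$ we use positive integers $q_k$ with $D^2\mid q_1$ and $q_{k-1}^2\mid q_k$. After $k$ such folds the matrix has common denominator $q_k$, so they are exact by \eqref{congruence}. For $k>b$ we take $Q_k=e^{\ell_k}$ to be multiples of $q_b^2$; these folds are exact by Lemma \ref{tight}. The integers can be chosen so that the vector of heights is
\[
L=TL^*+L'+o(1)\qquad(T\to\infty),
\]
since, by the definition of $\mathcal C$, each of them is to approximate a number exponentially larger than its prescribed divisor. Let $A_T$ be the resulting matrix.

By \eqref{gaps} all heights tend to infinity, so $A_T\to A$. Also by \eqref{gaps},
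\[
L_k-\langle\rho_k,R_{k-1}\cdots R_1(t_0)\rangle\to\infty\quad\text{for each }k.
\]
Applying \eqref{copy} $r$ times we get $e^{R_r\cdots R_1(t_0)}\Lambda_{A_T}\to we^{t_0}\Lambda_A$. Since
\[
R_r\cdots R_1(t_0)=\sigma t_0+p(L)=T\bw_0+o(1),
\]
this proves (a). Finally, \eqref{thick} shows that $\cT_\varepsilon(\Lambda_{A_T})$ is covered by the images of the bounded set $\cT_{2^{-r}\varepsilon}(\Lambda_A)$ under the isometries $R_S$. As $R_S(\mathbf 0)=Tp_S(L^*)+O(1)$, we obtain (b).
\end{proof}

\section{Independence of weights}\label{induction}

Combining the last two sections gives the inductive step.

\begin{prop}\label{step}
Let $W$ be a compact set of weights, $F\subset W$ finite, $\vw_0\in F$, and $\varepsilon,\eta,s_0>0$. Let $Z\subset\mr$ be a proper algebraic subset. Let $U\subset\mr$ be an open set containing a rational matrix $A$ with
\begin{equation}\label{thin}
\delta(a_s^\vw\Lambda_A)<\varepsilon\quad\text{for all }s\ge s_0
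\end{equation}
and all $\vw\in W$. Finally, let $K\subset\{\delta\ge\varepsilon\}$ be compact, and let $V\subset X_d$ be an open set containing a rational lattice whose $\vw_0$-orbit misses $K$.

Then there are a rational matrix $A'\in U\smallsetminus Z$ and a finite union $E$ of open balls in the space of weights, with radii satisfying $\sum r_i^{\eta}<\eta$, such that
\begin{enumerate}
\item[(a)] $\{a_s^{\vw_0}\Lambda_{A'}:s\ge s_0\}$ meets $V$ and misses $K$;
\item[(b)] $E\cap F=\{\vw_0\}$, and $A'$ satisfies \eqref{thin} for every $\vw\in W\smallsetminus E$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $w$ and $P$ be given by Proposition \ref{move}. Let $\cU$ be the set of rational matrices in $U\smallsetminus Z$ satisfying \eqref{thin} for all $\vw\in W$. Let $\cV$ be the set of rational lattices in $V$ whose $\vw_0$-orbits miss $K$. By Lemma \ref{fine} these sets are nonempty, and they are entrywise open and finely open respectively. Proposition \ref{dense}, applied to $\cU$ and $w^{-1}\cV$, yields $A\in\cU$ and $t_0\in\fa$ with $\Lambda:=we^{t_0}\Lambda_A\in\cV$. We take $A'=A_T$ as in Proposition \ref{move}, with $T$ large. Then $A'\in U\smallsetminus Z$.

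Suppose that $\vw\in W$, $s\ge s_0$ and $\delta(a_s^\vw\Lambda_{A_T})\ge\varepsilon$. Then $s\bw$ is within distance $C$ of $\{\mathbf 0,T\bw_0\}\cup TP$. For large $T$ it cannot be within $C$ of $\mathbf 0$, because such pairs $(s,\vw)$ form a compact set and $A_T\to A\in\cU$. So $\bw$ makes an angle $O(1/T)$ with one of the finitely many nonzero vectors in $P\cup\{\bw_0\}$. The weights with this property are covered by a bounded number of open balls of radius $O(1/T)$ centered at such weights. Let $E$ be their union. Since $P$ misses the lines $\R\bw$ for $\vw\in F$, both (b) and the bound on the radii hold for large $T$.

If $\vw=\vw_0$, the only remaining possibility is $|s-T|=O(1)$. Thus the $\vw_0$-trajectory can enter $K$ after time $s_0$ only within a bounded time of $T$. But $a_T^{\vw_0}\Lambda_{A_T}$ converges to $\Lambda$, which lies in $V$ and whose orbit misses $K$. This proves (a).
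\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that some $\Omega_k$ is nonempty, by adding one more weight with the admissible set $X_d$. Fix a metric on $X_d$ and a countable base of its topology. Consider the pairs $(k,V)$ in which $V$ is a basic open set meeting $\Omega_k$, and let $(k_l,V_l)_{l\ge1}$ list each of them infinitely often. Put
\[
K_{k,l}:=\{\Lambda:\delta(\Lambda)\ge1/l,\ \operatorname{dist}(\Lambda,\Omega_k)\ge1/l\},\qquad
F_l:=\{\vw_k:k\le l\}\cup\{\vw_{k_l}\},
\]
the distance to the empty set being infinite. Let $W_l\supset F_l$ be increasing compact sets whose union is the space of all weights. Let $Z_1,Z_2,\dots$ be the algebraic sets in (iii).

We construct rational matrices $A_l$, nested closed balls $B_l$ centered at $A_l$, and times $s_l\to\infty$ such that
\begin{equation}\label{hyp}
\delta(a_s^\vw\Lambda_{A_l})<1/l\quad\text{for all }s\ge s_l,\ \vw\in W_l .
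\end{equation}
For any rational $A_l$ this holds once $s_l$ is large, because its thick sets are bounded. We start with any $A_1$ and $B_1$ inside the given open set.

Given $A_l$, $B_l$ and $s_l$, apply Proposition \ref{step} with $U$ the interior of $B_l$ and with
\begin{gather*}
W=W_l,\quad F=F_l,\quad\vw_0=\vw_{k_l},\quad Z=Z_l,\quad V=V_l,\quad K=K_{k_l,l},\\
\varepsilon=1/l,\quad\eta=2^{-l},\quad s_0=s_l .
\end{gather*}
The hypothesis on $V$ and $K$ holds by Corollary \ref{ratadm}. We obtain a matrix $A_{l+1}$ and a set $E_l$. Choose $s_{l+1}>s_l+1$ later than the visit to $V_l$, and so large that \eqref{hyp} holds for $l+1$. By compactness we can choose $B_{l+1}\subset B_l\smallsetminus Z_l$ such that, for every $A\in B_{l+1}$,
\begin{enumerate}
\item[(1)] on $[s_l,s_{l+1}]$ the $\vw_{k_l}$-trajectory of $\Lambda_A$ meets $V_l$ and misses $K_{k_l,l}$;
\item[(2)] $\delta(a_s^\vw\Lambda_A)<1/l$ for $s\in[s_l,s_{l+1}]$ and $\vw\in W_l\smallsetminus E_l$;
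\item[(3)] $\delta(a_{s_{l+1}}^\vw\Lambda_A)<1/l$ for $\vw\in W_l$.
\end{enumerate}

Let $A\in\bigcap_lB_l$ and fix $k$. For $l\ge k$, either $k=k_l$ or $\vw_k\in W_l\smallsetminus E_l$. In both cases the $\vw_k$-trajectory misses $K_{k,l}$ on $[s_l,s_{l+1}]$, by (1) or (2). The interiors of the sets $K_{k,l}$ increase to $X_d\smallsetminus\Omega_k$, so $\Omega_{\vw_k}(A)\subset\Omega_k$. By (1) the trajectory enters every basic open set meeting $\Omega_k$ at arbitrarily late times, which gives the opposite inclusion.

Statement (i) follows from (3), and (iii) from the choice of the balls. By (2), $A$ is $\vw$-singular unless $\vw$ lies in infinitely many $E_l$. For any $\tau>0$ and all large $l$, the $\tau$th powers of the radii of the balls forming $E_l$ have sum less than $2^{-l}$. Hence $\limsup_lE_l$ has Hausdorff dimension zero, and (ii) follows.
\end{proof}

Both corollaries use the following observation. Fix a weight $\vw$ and a vector $\theta\in\fa\smallsetminus\R\bw$. If $\Lambda$ is rational, then $\delta_\nu(e^{s\bw+x\theta}\Lambda)$ is a continuous function of $(s,x)\in\R^2$ which vanishes at infinity. So if $\Omega$ is a finite union of $\vw$-orbits of rational lattices, then each $e^{x\theta}\Omega$ is a finite union of divergent orbits, hence admissible, and
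\begin{equation}\label{path}
x\mapsto\max_{e^{x\theta}\Omega}\delta_\nu\ \text{ is continuous and tends to $0$ as }x\to\infty .
\end{equation}

\begin{proof}[Proof of Corollary \ref{constants}]
By \eqref{cmax} and Theorem \ref{main}, including (iii), it is enough to find, for given $\vw$, $\nu$ and $c\in[0,1]$, an admissible set on which the maximum of $\delta_\nu$ is $cr_\nu$. For $c=0$ take $\varnothing$, and for $c=1$ take $X_d$. Otherwise choose a rational lattice with $\delta_\nu>cr_\nu$, and apply \eqref{path} and the intermediate value theorem to its orbit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{joint}]
Put $f_k:=\delta_{\nu_k}/r_{\nu_k}$ and $\mathbf c(\Omega):=(\max_\Omega f_k)_{k\le r}$. By Theorem \ref{classification} and \eqref{cmax}, $\Sigma$ is the set of values of $\mathbf c$ on admissible sets.

Let $\Omega$ be admissible, write $\mathbf c(\Omega)=(c_k)$, and let $\eta>0$. The set $K:=\bigcup_k\{f_k\ge c_k+\eta\}$ is compact and disjoint from $\Omega$. For each $k$ with $c_k>0$, Corollary \ref{ratadm} gives a rational lattice with $f_k>c_k-\eta$ whose orbit misses $K$. The union $\Omega'$ of these orbits satisfies $\|\mathbf c(\Omega')-\mathbf c(\Omega)\|\le\eta$. Hence $\Sigma\subset\overline{\Sigma_0}$.

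Conversely, let $\Omega^{(l)}$ be finite unions of orbits of rational lattices such that $\mathbf c(\Omega^{(l)})$ converges. Put
\[
\Omega:=\bigcap_{l_0}\overline{\bigcup_{l\ge l_0}\Omega^{(l)}} .
\]
A compact set disjoint from $\Omega$ misses all but finitely many $\Omega^{(l)}$, and an open set meeting $\Omega$ meets infinitely many of them. So $\Omega$ is admissible. Since the $f_k$ vanish at infinity, $\mathbf c(\Omega)=\lim\mathbf c(\Omega^{(l)})$. Therefore $\Sigma=\overline{\Sigma_0}$.

In particular $\Sigma$ is compact, and it is closed under maxima because $\Sigma_0$ is. By \eqref{path}, every point of $\Sigma_0$ is joined to the origin by a path in $\Sigma$. Thus $\Sigma$ has a dense connected subset, and so it is connected.
\end{proof}

\end{document}
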